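\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\Wh}{{\rm Wh}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\bG}{\mathbf G}
\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}
\newcommand{\bD}{\mathbf D}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}

\begin{document}

\title{Test vectors for finite Galois periods and wave front sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

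\begin{abstract}
Let $E/F$ be a quadratic extension of finite fields of large characteristic, and let $\bG$ be any connected reductive group over $F$. We find test vectors for all the $\bG(F)$-invariant linear forms on all the irreducible representations $\pi$ of $\bG(E)$. They are the generalized Whittaker vectors attached to the $F$-rational points of the wave front set $\cO$ of $\pi$. More precisely, if $P_f$ is the projection onto the Whittaker vectors attached to $f$, we prove that every $\bG(F)$-invariant vector $v$ satisfies
\[\frac{1}{|\cO(F)|}\sum_{f\in\cO(F)}\|P_fv\|^2=q^{-d}\,\|v\|^2\,\bigl(1+O(q^{-1})\bigr),\]
where $q=|F|$ and $d$ is an explicit integer attached to $\cO$. Neither genericity, nor base change, nor multiplicity one, nor connectedness of the centre is assumed. As an application we determine the dimension of the space of invariant vectors for every irreducible representation when $\bG$ is $\SL(n)$ or $\SU(n)$, and for every generic one when $\bG$ is arbitrary.
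\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $F$ be a field with $q$ elements, of characteristic $p$, and let $E$ be its quadratic extension. Let $\bG$ be a connected reductive group over $F$ with Frobenius map $\sigma$, and put
\[G=\bG(E),\qquad H=\bG(F).\]
An irreducible complex representation $\pi$ of $G$ is called distinguished if its space $\pi^H$ of $H$-fixed vectors is non-zero. One wants to know how large this space is, and which vectors it contains.

A good deal is known about the first question. For $\GL(n)$ and ${\rm U}(n)$, Gow showed that $\dim\pi^H$ is $1$ if $\pi^\sigma\cong\pi^\vee$ and $0$ otherwise \cite{gow84}. Prasad extended this to the uniform representations of any $\bG$, that is, to the linear combinations of Deligne--Lusztig characters \cite{pra99}. When the centre of $\bG$ is connected, $\dim\pi^H$ was found for all $\pi$ by Kawanaka and Lusztig \cite{kaw91,lus00}, and it is often larger than one. The group $\SL(n)$ was treated, up to a small ambiguity, by Shoji and Sorlin \cite{ss04}.

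The second question was taken up by Anandavardhanan and Matringe \cite{am20}. Let $H$ be one of $\GL_n(F)$ and ${\rm U}(n,E/F)$, and let $H'$ be the other. For $\pi$ generic and distinguished, with Bessel function $B_\pi$, they proved that
\begin{equation}\label{eq-am}
\frac1{|H|}\sum_{h\in H}B_\pi(h)=\frac{\dim\rho}{\dim\pi}\cdot\frac{|G|}{|H||H'|},
\end{equation}
where $\pi$ is the base change of the representation $\rho$ of $H'$. Hence $B_\pi$ is a test vector, meaning that its $H$-average is non-zero. Yang extended (\ref{eq-am}) to those generic representations of an arbitrary $G$ which are Shintani lifts from the opposition group \cite{yan20}. Earlier, Henderson had computed the spherical functions of $G/H$, all of them for $\GL(n)$ and those with parameter in general position for any $\bG$ \cite{hen01}.

The proof of (\ref{eq-am}) needs a Whittaker model and a base change character identity, and it produces one invariant vector. It does not apply to non-generic representations, to distinguished representations which are not lifts, or to the further invariant vectors that exist when $\dim\pi^H>1$. An example for $\SL(2)$ is worked out in \cite[\S 3]{am20}, where the general pattern is left open. In this paper we answer the second question for every $\bG$ and every $\pi$, when $p$ is large.

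Let $\fg$ be the Lie algebra of $\bG$ and put $\fh=\fg(F)$. Fix a non-degenerate invariant symmetric form $\langle\,,\rangle$ on $\fg$ defined over $F$, a non-trivial additive character $\psi$ of $F$, and $\delta\in E^\times$ with $\delta^q=-\delta$. Given a nilpotent $f\in\fh$, complete it to an $\mathfrak{sl}_2$-triple in $\fh$. This gives a grading $\fg=\bigoplus\fg_i$ with $f\in\fg_{-2}$, and unipotent groups $\bU_j=\exp\fg_{\geq j}$ for $j\geq1$. The formula
\[\psi_f(\exp Z)=\psi\bigl(\Tr_{E/F}(\delta^{-1}\langle f,Z\rangle)\bigr)\]
defines a character of $\bU_2(E)$ which is trivial on $\bU_2(F)$. We extend it to
\[M_f=\bU_1(F)\,\bU_2(E)\]
by making it trivial on $\bU_1(F)$. Let $\Wh_f(\pi)$ be the space of vectors of $\pi$ on which $M_f$ acts by $\psi_f$. Let $P_f$ be the orthogonal projection onto it, for a fixed invariant inner product $(\,,)$. For regular $f$ these are the usual Whittaker vectors, for a non-degenerate character trivial on the $F$-points of the maximal unipotent subgroup.

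By a theorem of Lusztig (Proposition \ref{prop-wf}), there is a unique nilpotent orbit of largest dimension for which $\pi$ has generalized Whittaker vectors. It is called the wave front set of $\pi$. Our main theorem says that the wave front set sees every invariant vector, and sees all of them with almost the same strength.

\begin{theorem}\label{thm-main}
There is a constant $C$, depending only on the root datum of $\bG$, such that the following holds if $p>C$. Let $\pi$ be an irreducible distinguished representation of $G$ with wave front set $\cO$. Then $\cO$ is defined over $F$, and for every $v\in\pi^H$,
\[\left|\ \frac{q^{d}}{|\cO(F)|}\sum_{f\in\cO(F)}\|P_fv\|^2-\|v\|^2\ \right|\leq\frac Cq\,\|v\|^2,\]
where $d=\dim\fg_{\geq2}$ for the grading attached to any element of $\cO$.
\end{theorem}

The hypothesis on $p$ is in force from now on. Define the Bessel function of $\pi$ at $f$ in terms of the character $\chi_\pi$, by
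\[B_{\pi,f}(g)={\rm Trace}\,[\pi(g)P_f]=\frac1{|M_f|}\sum_{m\in M_f}\psi_f(m)^{-1}\chi_\pi(gm),\]
and put $\lambda(B_{\pi,f})=|H|^{-1}\sum_{h\in H}B_{\pi,f}(h)$. Let $L_f$ be the centralizer in $H$ of the triple containing $f$.

\begin{corollary}\label{cor-1}
Let $\pi$ be an irreducible distinguished representation of $G$ with wave front set $\cO$.
\begin{enumerate}
\item The space $\pi^H$ is spanned by the vectors
\[\sum_{h\in H}\pi(h)B,\qquad B\in\Wh_f(\pi),\quad f\in\cO(F).\]
In particular, $\Wh_f(\pi)\neq0$ for some $f\in\cO(F)$.
\item The map $v\mapsto(P_fv)_f$ is an embedding
\[\pi^H\hookrightarrow\bigoplus_{f\in\cO(F)/H}\Wh_f(\pi)^{L_f}.\]
\item We have
\[\frac1{|\cO(F)|}\sum_{f\in\cO(F)}\lambda(B_{\pi,f})=\frac{\dim\pi^H}{q^d}\,\bigl(1+O(q^{-1})\bigr).\]
\end{enumerate}
\end{corollary}

Thus the period of the Bessel function measures the multiplicity. For the two pairs of Gow, Corollary \ref{cor-1} describes the invariant vector of every distinguished representation.

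\begin{corollary}\label{cor-2}
Let $\bG$ be $\GL(n)$ or ${\rm U}(n)$, and let $\pi$ be any irreducible distinguished representation of $\GL_n(E)$. Take any $F$-rational point $f$ of its wave front set, and let $B$ span the line $\Wh_f(\pi)$. Then $\sum_{h\in H}\pi(h)B$ spans $\pi^H$, and $\lambda(B_{\pi,f})=q^{-d}(1+O(q^{-1}))$.
\end{corollary}

\begin{remark}
Theorem \ref{thm-main} gives the order of magnitude and the leading constant of the period. It does not give an exact value, and it says nothing in small characteristic. In the cases that they cover, the formulas of \cite{am20,yan20} are therefore sharper. Note that (\ref{eq-am}) cannot hold as it stands without genericity. For the trivial representation its left side is $1$, while its right side is $|G|/|H||H'|$, which is $(q^2+1)/(q^2-1)$ for $n=2$.
\end{remark}

The next theorem returns to the first question, for groups whose centre need not be connected. Let $\bG\subset\tilde\bG$ be an embedding over $F$ into a connected reductive group with connected centre and the same derived group. For $\SL(n)$ and $\SU(n)$ we take $\GL(n)$ and ${\rm U}(n)$. Put $\tilde G=\tilde\bG(E)$. For an irreducible representation $\tilde\pi$ of $\tilde G$, let $Z(\tilde\pi)$ be the group of characters $\mu$ of $\tilde G/G$ such that $\tilde\pi\otimes\mu\cong\tilde\pi$.

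\begin{theorem}\label{thm-centre}
Let $\pi$ be an irreducible representation of $G$ with wave front set $\cO$, and let $\tilde\pi$ be an irreducible representation of $\tilde G$ containing it. Assume that $\bG$ is $\SL(n)$ or $\SU(n)$, or else that $\pi$ is generic. Then $\pi$ is distinguished if and only if both of the following hold:
\begin{enumerate}
\item $\tilde\pi^\sigma\cong\tilde\pi^\vee\otimes\mu$ for some $\sigma$-invariant character $\mu$ of $\tilde G/G$;
\item $\Wh_f(\pi)\neq0$ for some $f\in\cO(F)$.
\end{enumerate}
In that case $\dim\pi^H$ is the order of the Tate cohomology group $\hat H^0(\langle\sigma\rangle,Z(\tilde\pi))$. For $\SL(n)$ and $\SU(n)$, with $z=|Z(\tilde\pi)|$, this is
\[\dim\pi^H=\frac{\gcd(z,q-1)\,\gcd(z,q+1)}{z}\in\{1,2\}.\]
\end{theorem}

For generic representations of $\SL_n(E)$ and $H=\SL_n(F)$, the role of condition (2) is the content of \cite[Theorem 5.1]{am20}, and the case of $\SU(n)$ is proposed in the remark following it.

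We indicate the proof of Theorem \ref{thm-main}. We expand the spherical function of $v$, on the unipotent set, in Fourier transforms of nilpotent orbits. This is a finite version of the germ expansion of Rader and Rallis \cite{rr96}. As in the work of Lusztig \cite{lus92} and of M{\oe}glin and Waldspurger \cite{mw87}, the leading coefficients are Whittaker coefficients. The difficulty is to show that the smaller orbits contribute little to the value at the identity. Schur orthogonality bounds their contribution, but with a loss of $q^{r/2}$, where $r$ is the rank, and this is too much. We remove the loss by writing each Green function as an average of about $q^r$ functions on the whole of $H\backslash G$, of which only boundedly many act non-trivially on $\pi$. These functions are essentially Henderson's basic functions, and the use of convolution of character sheaves to study $G/H$ is also due to him \cite{hen01}. The general expectation that wave front sets of distinguished representations are tied to the annihilator of $\fh$ is studied over local fields by Gourevitch and Sayag \cite{gs21}.

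\section{Preliminaries}\label{prelim}

Let $r$ be the rank of $\bG$ and $\nu$ the number of positive roots, so that $\dim\bG=r+2\nu$. Let $\bT$ be the abstract Cartan torus, which is the quotient of any Borel subgroup by its unipotent radical, and let $W$ be the Weyl group acting on it. Implied constants in $\ll$ and $O(\cdot)$ depend only on the root datum. The group of $F$-points of a torus of dimension $r$ has order between $(q-1)^r$ and $(q+1)^r$. We identify $\overline{\mathbb Q}_\ell$ with $\mathbb C$.

Since $p$ is large, the Jacobson--Morozov theory is available over $F$. The exponential is an equivariant isomorphism from the nilpotent variety to the unipotent variety, and it obeys the Campbell--Hausdorff formula. Write $\cN$ for the set of nilpotent elements of $\fh$, and $\fh_i=\fg_i\cap\fh$. Write $\cO_f$ for the $\bG$-orbit of $f$. Its dimension is even and equals $\dim\fg_{\geq1}+\dim\fg_{\geq2}$. The triples in $\fh$ containing a given $f\in\cN$ are conjugate under the centralizer of $f$ in $H$. Hence, for $v\in\pi^H$, the number $\|P_fv\|$ depends only on the $H$-orbit of $f$. By Lang's theorem, a nilpotent orbit $\cO$ defined over $F$ satisfies
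\begin{equation}\label{eq-count}
|\cO(F)|=q^{\dim\cO}\bigl(1+O(q^{-1})\bigr).
\end{equation}

We need three known results. The first concerns transversal slices. Let $e$ be the nilpositive element of the triple. The adjoint action gives an isomorphism $\bU_1\times(f+\fg^e)\to f+\fg_{\geq-1}$. The slice $f+\fg^e$ meets $\cO_f$ only in $f$, and any other nilpotent orbit that it meets contains $f$ in its closure (see \cite[\S 2]{gg02} and \cite[\S 2]{lus92}). This gives the following statement.

\begin{proposition}\label{prop-slice}
Let $f\in\cN$. A nilpotent element $\xi\in f+\fh_{\geq-1}$ either lies in $\Ad(\bU_1(F))f$ or satisfies $\dim\cO_\xi>\dim\cO_f$. The set $\Ad(\bU_1(F))f$ is contained in $f+\fh_{\geq-1}$ and has $q^{\dim\fg_{\geq1}}$ elements.
\end{proposition}

For a nilpotent $\xi\in\fg(E)$, with its own grading, say that $\pi$ has a model of type $\xi$ if the character $\exp Z\mapsto\psi(\Tr_{E/F}\langle\xi,Z\rangle)$ of $\bU_2(E)$ occurs in $\pi$. Equivalently, $\pi$ occurs in Kawanaka's generalized Gelfand--Graev representation $\Gamma_\xi$ \cite{kaw85}. For $f\in\cN$, the space $\fh_1$ is Lagrangian in $\fg_1(E)$ for the $F$-bilinear form $\Tr_{E/F}(\delta^{-1}\langle f,[\cdot,\cdot]\rangle)$. Therefore
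\[{\rm Ind}_{M_f}^G\psi_f\cong\Gamma_{\delta^{-1}f}.\]
Note that $\delta^{-1}f\in\cO_f$. The second result is due to Lusztig \cite[\S\S 10--11]{lus92}; see also \cite{gm00,tay16}.

\begin{proposition}\label{prop-wf}
For each irreducible representation $\pi$ of $G$ there is a unique nilpotent orbit $\cO$, the wave front set of $\pi$, with the following two properties.
\begin{enumerate}
\item $\pi$ has a model of type $\xi$ for some $\xi\in\cO(E)$.
\item $\pi$ has no model of type $\xi$ if $\cO_\xi\neq\cO$ and $\dim\cO_\xi\geq\dim\cO$.
\end{enumerate}
Moreover $\dim\pi$ is the value at $|E|=q^2$ of a polynomial of degree $\frac12\dim\cO$, taken from a finite list that depends only on the root datum. In particular
\[\dim\pi\gg q^{\dim\cO}.\]
\end{proposition}

The third result collects properties of Green functions. For $Y$ in $\fg$ or in $\bG$, let $\cB_Y$ be the variety of Borel subalgebras, or Borel subgroups, containing $Y$. Its cohomology has dimension at most $|W|$, and
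\begin{equation}\label{eq-steinberg}
2\dim\cB_Y+\dim(\text{the $\bG$-orbit of }Y)=2\nu.
\end{equation}
For $w\in W$ and $Y\in\cN$, let $Q_w(Y)$ be the alternating trace of $\sigma w$ on $H^*(\cB_Y)$, where $W$ acts by the Springer action. Let $T_w$ be the corresponding maximal torus of $H$.

\begin{proposition}\label{prop-green}
The Green functions $Q_w$ have the following properties.
\begin{enumerate}
\item $Q_w(Y)\ll q^{\dim\cB_Y}$.
\item Every function $a$ in their span satisfies
\[a=\frac1{|W|}\sum_{w\in W}\frac{|T_w|}{|H|}\Bigl(\sum_{Y\in\cN}a(Y)Q_w(Y)\Bigr)Q_w.\]
\item For each nilpotent orbit $\cO'$, the characteristic function of $\cO'(F)$ lies in their span.
\item For each $w$ there is a sign such that, for all $\xi\in\cN$,
\[\sum_{Y\in\cN}Q_w(Y)\,\psi(-\langle\xi,Y\rangle)=\pm q^\nu Q_w(\xi).\]
\end{enumerate}
\end{proposition}

Here (1) follows from Deligne's bounds \cite{del80}, and (2) restates the orthogonality relations \cite{dl76,spr76}. Part (3) is a consequence of \cite[\S 24]{lus86}; see also \cite{gec96}. Part (4) says that the Fourier transform takes the Springer sheaf to the Grothendieck sheaf and twists the action of $W$ by the sign character \cite{spr76,bry86}.

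\begin{corollary}\label{cor-green}
The characteristic function of $\cO'(F)$ equals $\sum_w\beta_wQ_w$ with
\[\beta_w\ll q^{\frac12\dim\cO'-\nu}.\]
\end{corollary}

\begin{proof}
Apply (2) to the function in (3). We have $|T_w|/|H|\ll q^{-2\nu}$. By (1), (\ref{eq-count}) and (\ref{eq-steinberg}), the sum of $Q_w$ over $\cO'(F)$ is $\ll q^{\dim\cO'}q^{\nu-\frac12\dim\cO'}$.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{proof}

Let $\pi$ be irreducible with wave front set $\cO$, and let $v\in\pi^H$ be a unit vector. Put
\[\sigma'(x)=\sigma(x)^{-1},\qquad X=\{x\in\bG\mid\sigma'(x)=x\}.\]
The map $\sigma'$ is a Frobenius map of the variety $\bG$, though not of the group. By Lang's theorem, $g\mapsto g^{-1}\sigma(g)$ identifies $H\backslash G$ with $X$. Right translation by $H$ becomes conjugation. In particular, $|X|$ is bounded above and below by constant multiples of $q^{r+2\nu}$. Define the spherical function $\omega$ on $X$ by
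\[\omega(g^{-1}\sigma(g))=(\pi(g)v,v).\]
It is invariant under conjugation by $H$, and $\omega(1)=1$. Schur orthogonality gives
\begin{equation}\label{eq-schur}
\frac1{|X|}\sum_{x\in X}|\omega(x)|^2=\frac1{\dim\pi}.
\end{equation}
The unipotent elements of $X$ are the $\exp(\delta Y)$ with $Y\in\cN$. We put
\[\varphi(Y)=\omega(\exp(\delta Y)),\qquad Y\in\cN.\]

Our first lemma is the germ expansion.

\begin{lemma}\label{lemma1}
There is a unique $H$-invariant function $c$ on $\cN$ such that
\[\varphi(Y)=\sum_{\xi\in\cN}c(\xi)\,\psi(-\langle\xi,Y\rangle)\qquad\text{for all }Y\in\cN.\]
For every $f\in\cN$ it satisfies
\begin{equation}\label{eq-slice}
\|P_fv\|^2=\sum_{\xi\in\cN\cap(f+\fh_{\geq-1})}c(\xi).
\end{equation}
\end{lemma}

\begin{proof}
For an $H$-invariant function $c$ on $\cN$, let $\hat c(Y)$ be the sum in the statement. The orthogonal of $\fh_{\geq2}$ in $\fh$ is $\fh_{\geq-1}$. Hence
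\begin{equation}\label{eq-avg}
\frac1{|\fh_{\geq2}|}\sum_{Y\in\fh_{\geq2}}\hat c(Y)\,\psi(\langle f,Y\rangle)=\sum_{\xi\in\cN\cap(f+\fh_{\geq-1})}c(\xi).
\end{equation}
Suppose that $c\neq0$, and choose $f$ in its support with $\dim\cO_f$ maximal. By Proposition \ref{prop-slice} the right side of (\ref{eq-avg}) is $q^{\dim\fg_{\geq1}}c(f)\neq0$. As $\fh_{\geq2}\subset\cN$, this shows that $c\mapsto\hat c|_\cN$ is an injective endomorphism of the finite-dimensional space of $H$-invariant functions on $\cN$. So it is bijective, which proves the first assertion.

Since $v$ is fixed by $\bU_1(F)$, we have
\[\|P_fv\|^2=(P_fv,v)=\frac1{|\bU_2(E)|}\sum_{u\in\bU_2(E)}\psi_f(u)^{-1}\omega(u^{-1}\sigma(u)).\]
By Lang's theorem for $\bU_2$, the map $u\mapsto u^{-1}\sigma(u)$ sends $\bU_2(E)$ onto $\exp(\delta\fh_{\geq2})$, with fibres of equal size. If $u=\exp Z$ and $u^{-1}\sigma(u)=\exp(\delta Y)$, then $\delta Y\equiv\sigma(Z)-Z$ modulo $\fg_{\geq4}$. Therefore
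\[\psi_f(u)=\psi\bigl(\delta^{-1}\langle f,Z-\sigma(Z)\rangle\bigr)=\psi(-\langle f,Y\rangle).\]
So $\|P_fv\|^2$ is the left side of (\ref{eq-avg}) with $\hat c=\varphi$.
\end{proof}

The next lemma identifies the coefficients on the large orbits.

\begin{lemma}\label{lemma2}
Let $f\in\cN$ with $\dim\cO_f\geq\dim\cO$. Then $c(f)=q^{-\dim\fg_{\geq1}}\|P_fv\|^2$, and this is zero if $\cO_f\neq\cO$.
\end{lemma}

\begin{proof}
We use descending induction on $\dim\cO_f$. An orbit of dimension larger than that of $\cO_f$ is different from $\cO$, so $c$ vanishes on it. By Proposition \ref{prop-slice}, (\ref{eq-slice}) reduces to $\|P_fv\|^2=q^{\dim\fg_{\geq1}}c(f)$. If $\cO_f\neq\cO$, then $P_f=0$ by Proposition \ref{prop-wf}.
\end{proof}

It remains to control $c$ on the small orbits. For this we extend the Green functions to $X$ in many different ways.

\begin{lemma}\label{lemma3}
For each $w\in W$ there are a finite subgroup $A_w\subset\bT$ of order at least $(q-1)^r$ and, for each character $\theta$ of $A_w$, a function $b_{w,\theta}$ on $X$, with the following properties.
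\begin{enumerate}
\item The average $|A_w|^{-1}\sum_\theta b_{w,\theta}$ vanishes outside the unipotent set, and takes the value $Q_w(Y)$ at $\exp(\delta Y)$.
\item $|X|^{-1}\sum_{x\in X}|b_{w,\theta}(x)|^2\ll1$.
\item $b_{w,\theta}$ is the trace function of a complex $K_\theta$ on $\bG$ with a Weil structure for $\sigma'$. Geometrically, $K_\theta$ is the direct image of $\cL_\theta$ from the variety
\[\mathbf Y=\{(x,B)\mid B\text{ is a Borel subgroup and }x\in B\}.\]
Here $\cL_\theta$ is a Kummer local system on $\bT$, pulled back by the natural map $\mathbf Y\to\bT$. For fixed $w$, the $\cL_\theta$ are pairwise non-isomorphic.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cJ$ be the direct image of the constant sheaf under the proper map $\mathbf Y\to\bG\times\bT$. The map $\mathbf Y\to\bG$ is small \cite{lus81}, so $\mathbf Y\to\bG\times\bT$ is small onto its image. It is also an isomorphism onto its image over the strongly regular semisimple elements. Hence $\cJ$ is, up to a shift, the intersection complex of this image. The image is stable under the action of $W$ on $\bT$, and under each of the Frobenius maps
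\[\sigma_w(x,t)=\bigl(\sigma(x)^{-1},\,w\sigma(t)^{-1}\bigr).\]
Thus $\cJ$ is $W$-equivariant, and it has a canonical Weil structure for each $\sigma_w$. For $w=1$ this is the structure induced by the map $(x,B)\mapsto(\sigma'(x),\sigma(B))$ of $\mathbf Y$. The fixed points of $\sigma_w$ form a set $X\times A_w$, where $A_w$ is the group of rational points of an $F$-form of $\bT$. Let $J_w$ be the trace function of $\cJ$ on this set, and define
\[b_{w,\theta}(x)=\sum_{t\in A_w}J_w(x,t)\,\theta(t).\]
Let $\cL_\theta$ be the summand of the Lang covering of this form of $\bT$ with trace function $\theta$. Then $b_{w,\theta}$ is the trace function of $K_\theta={\rm pr}_{1!}(\cJ\otimes{\rm pr}_2^*\cL_\theta)$, and (3) follows from the projection formula.

The average in (1) is $J_w(x,1)$. The stalk of $\cJ$ at $(x,1)$ is zero unless $x$ is unipotent. For $x=\exp(\delta Y)$ it is $H^*(\cB_x)=H^*(\cB_Y)$, and the equivariant structure gives the Springer action on it, by the construction of that action in \cite{lus81}. Hence the functions $Y\mapsto J_w(\exp(\delta Y),1)$ are the Green functions. We choose the labelling of the latter by $W$ so that (1) holds.

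A suitable power of $\sigma_w$ is the same power of $\sigma$, and the corresponding Weil structures agree. The stalks of $\cJ$ at the points $(x,t)$, for $x$ fixed, add up to $H^*(\cB_x)$. So Deligne's bounds give $b_{w,\theta}(x)\ll q^{\dim\cB_x}$. Now the semisimple part of an element of $X$ defines a point of $\bT/W$ lying in the image of some $A_{w'}$. Each semisimple class is the semisimple part of boundedly many conjugacy classes. Hence $X$ meets $O(q^r)$ conjugacy classes of $\bG$. By Lang's theorem each such class $\mathbf C$ has $O(q^{\dim\mathbf C})$ points in $X$. Using (\ref{eq-steinberg}) we get
\[\sum_{x\in X}q^{2\dim\cB_x}\ll q^r\cdot q^{2\nu}\ll|X|,\]
which proves (2).
\end{proof}

For a function $b$ on $X$, write $\tilde b(g)=b(g^{-1}\sigma(g))$ and
\[\pi(b)=\frac1{|G|}\sum_{g\in G}\tilde b(g)\pi(g).\]
The following lemma is the source of the saving.

\begin{lemma}\label{lemma4}
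For each $w\in W$, there are at most $|W|$ characters $\theta$ with $\pi(b_{w,\theta})\neq0$.
\end{lemma}

\begin{proof}
Suppose that $\cL_\theta$ and $\cL_{\theta'}$ are not conjugate under $W$. We shall show that
\begin{equation}\label{eq-conv}
\tilde b_{w,\theta}*1_g*\tilde b_{w,\theta'}=0\qquad\text{for all }g\in G,
\end{equation}
where $1_g$ is the characteristic function of $\{g\}$. It follows that $\pi(b_{w,\theta})\pi(g)\pi(b_{w,\theta'})=0$ for all $g$. As $\pi$ is irreducible, one of $\pi(b_{w,\theta})$ and $\pi(b_{w,\theta'})$ is then zero. So the $\cL_\theta$ with $\pi(b_{w,\theta})\neq0$ lie in a single $W$-orbit, and the lemma follows from Lemma \ref{lemma3}(3).

Equip the group $\bG\times\bG$ with the Frobenius map $\Phi(y,z)=(\sigma(z),\sigma(y))$. Its group of fixed points is $G$, embedded by $g\mapsto(g,\sigma(g))$. The map $m(y,z)=y^{-1}z$ satisfies $m\circ\Phi=\sigma'\circ m$. Therefore $\tilde b_{w,\theta}$ is the trace function of $m^*K_\theta$. The left side of (\ref{eq-conv}) is the trace function of the convolution on $\bG\times\bG$ of $m^*K_\theta$, the skyscraper sheaf at $(g,\sigma(g))$, and $m^*K_{\theta'}$. We show that all the stalks of this convolution are zero.

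Fix $(y,z)$. A factorization
\[(y,z)=(y_1,y_1x_1)\,(g,\sigma(g))\,(y_2,y_2x_2)\]
amounts to a triple $(y_1,x_1,x_2)$ such that
\[x_1\gamma x_2=y_1^{-1}z,\qquad\text{where }\gamma=\sigma(g)g^{-1}y_1^{-1}y.\]
By base change and Lemma \ref{lemma3}(3), the stalk at $(y,z)$ is the compactly supported cohomology of the variety of tuples $(y_1,B_1,B_2,x_1,x_2)$ satisfying this equation, with $x_i\in B_i$. The coefficients are $\cL_\theta\boxtimes\cL_{\theta'}$, pulled back through $B_1\times B_2\to\bT\times\bT$.

Project this variety to $(y_1,B_1,B_2)$. A non-empty fibre is a principal homogeneous space under $S=B_1\cap\gamma B_2\gamma^{-1}$, which acts by
\[(x_1,x_2)\mapsto(x_1s,\ \gamma^{-1}s^{-1}\gamma x_2).\]
The map $S\to B_1\to\bT$ is surjective, with connected unipotent kernel. Once the fibre is identified with $S$, the coefficient sheaf is the pull-back by this map of $\cL_\theta\otimes(u^*\cL_{\theta'})^{-1}$, where $u\in W$ is given by the relative position of $B_1$ and $\gamma B_2\gamma^{-1}$. This is a non-trivial Kummer local system on $\bT$, so its compactly supported cohomology vanishes. Thus every fibre has zero cohomology, and (\ref{eq-conv}) is proved.
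\end{proof}

We can now bound the total mass of $c$ on each orbit.

\begin{lemma}\label{lemma5}
For every nilpotent orbit $\cO'$,
\[\sum_{\xi\in\cO'(F)}c(\xi)\ll q^{\frac12(\dim\cO'-\dim\cO)}.\]
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, (\ref{eq-schur}) and Lemma \ref{lemma3}(2),
\[(\pi(b_{w,\theta})v,v)=\frac1{|X|}\sum_{x\in X}b_{w,\theta}(x)\,\omega(x)\ll(\dim\pi)^{-1/2}.\]
By Lemma \ref{lemma4} this number is zero for all but at most $|W|$ characters $\theta$. Hence Lemma \ref{lemma3}(1) gives
\[\sum_{Y\in\cN}\varphi(Y)Q_w(Y)=\frac{|X|}{|A_w|}\sum_\theta(\pi(b_{w,\theta})v,v)\ll q^{2\nu}(\dim\pi)^{-1/2}.\]
By Lemma \ref{lemma1} and Proposition \ref{prop-green}(4), the left side equals $\pm q^\nu\sum_\xi c(\xi)Q_w(\xi)$. Using the lower bound for $\dim\pi$ in Proposition \ref{prop-wf}, we obtain
\[\sum_{\xi\in\cN}c(\xi)Q_w(\xi)\ll q^{\nu-\frac12\dim\cO}.\]
Multiply by the coefficient $\beta_w$ of Corollary \ref{cor-green} and sum over $w$.
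\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
We may assume that $\|v\|=1$. Evaluating the expansion of Lemma \ref{lemma1} at $Y=0$, we get
\[1=\varphi(0)=\sum_{\cO'}\ \sum_{\xi\in\cO'(F)}c(\xi).\]
The number of nilpotent orbits is bounded, and their dimensions are even. By Lemma \ref{lemma5}, the orbits with $\dim\cO'<\dim\cO$ contribute $O(q^{-1})$. The others are covered by Lemma \ref{lemma2}. Thus
\[1=q^{-\dim\fg_{\geq1}}\sum_{f\in\cO\cap\fh}\|P_fv\|^2+O(q^{-1}),\]
with the grading attached to $\cO$. Since $q$ is large, the sum is non-empty, so $\cO$ is defined over $F$. Finally, (\ref{eq-count}) and the equality $\dim\cO=\dim\fg_{\geq1}+d$ give
\[q^{-\dim\fg_{\geq1}}=\frac{q^d}{|\cO(F)|}\bigl(1+O(q^{-1})\bigr).\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-1}]
As $C/q<1$, a vector $v\in\pi^H$ with $P_fv=0$ for all $f\in\cO(F)$ is zero. If $v\in\pi^H$ is orthogonal to $\sum_h\pi(h)B$, then it is orthogonal to $B$. This proves (1).

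The group $L_f$ normalizes $M_f$ and fixes $\psi_f$, so it fixes $P_fv$. Since $\|P_fv\|$ depends only on the $H$-orbit of $f$, we get (2).

If $(v_i)$ is an orthonormal basis of $\pi^H$, then $\lambda(B_{\pi,f})=\sum_i\|P_fv_i\|^2$. So (3) follows by summing Theorem \ref{thm-main} over this basis.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-2}]
Centralizers in $\GL(n)$ are connected, so $\cO(F)$ is a single $H$-orbit. By Kawanaka's theorem \cite[\S 3]{kaw85}, an irreducible representation of $\GL_n(E)$ occurs exactly once in the generalized Gelfand--Graev representation attached to its wave front set. Hence $\Wh_f(\pi)$ is a line. Now apply parts (1) and (3) of Corollary \ref{cor-1}, noting that $\dim\pi^H=1$ by \cite{gow84}.
\end{proof}

\begin{remark}
For a generic representation of $\GL_n(E)$ we have $d=\nu$. The dimensions of $\rho$ and $\pi$ are $q^\nu(1+O(q^{-1}))$ and $q^{2\nu}(1+O(q^{-1}))$. So the right side of (\ref{eq-am}) is $q^{-\nu}(1+O(q^{-1}))$, in agreement with Corollary \ref{cor-2}.
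\end{remark}

\begin{remark}
Let $\alpha$ be the quadratic character of $F^\times$. The example of \cite[\S 3]{am20} is a constituent $\pi$ of the restriction to $\SL_2(E)$ of the principal series $1\times(\alpha\circ N_{E/F})$. The normalized period of its Bessel function is
\[\frac1{q+1}+\frac1{q-1}=\frac2q\,\bigl(1+O(q^{-2})\bigr).\]
Here $d=1$, and Corollary \ref{cor-1}(3) identifies the number $2$ as $\dim\pi^H$. This is also the value given by Theorem \ref{thm-centre}, with $z=2$.
\end{remark}

\section{The case of a disconnected centre}\label{centre}

In this section we prove Theorem \ref{thm-centre}. The argument is the one used for generic representations of $\SL(n)$ by Anandavardhanan and Prasad \cite{ap18}, with Corollary \ref{cor-1} supplying the test vectors.

Put $\tilde H=\tilde\bG(F)$, and let $\bD$ be the torus $\tilde\bG/\bG$. By Lang's theorem $\tilde G/G=\bD(E)$ and $\tilde H/H=\bD(F)$, and the norm $N:\bD(E)\to\bD(F)$ is surjective. Moreover $\chi\mapsto\chi\circ N$ is a bijection from the characters of $\bD(F)$ to the $\sigma$-invariant characters of $\bD(E)$.

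The groups $\bG$ and $\tilde\bG$ have the same nilpotent orbits and the same pairs $(M_f,\psi_f)$. The constituents of $\tilde\pi|_G$ are conjugate under $\tilde G$, so all of them, and $\tilde\pi$ itself, have wave front set $\cO$. Under either hypothesis of the theorem, the following three statements hold.
\begin{itemize}
\item[(a)] $\cO(F)$ is a single $\tilde H$-orbit.
\item[(b)] $\Wh_f(\tilde\pi)$ is a line for each $f\in\cO(F)$.
\item[(c)] For a character $\chi$ of $\bD(F)$, the $(\tilde H,\chi)$-eigenspace of $\tilde\pi$ is a line if $\tilde\pi^\sigma\cong\tilde\pi^\vee\otimes(\chi\circ N)$, and is zero otherwise.
\end{itemize}
For $\GL(n)$ and ${\rm U}(n)$, (a) and (b) were recalled in the proof of Corollary \ref{cor-2}. In the generic case $\cO$ is the regular orbit. Then (a) holds because the centre of $\tilde\bG$ is connected, and (b) is the uniqueness of Whittaker models. For (c), twist $\tilde\pi$ by an extension of $\chi^{-1}$ to $\bD(E)$. The statement is then Gow's theorem \cite{gow84} in the first case. In the second case it is Prasad's theorem \cite{pra99}, since the generic representations of a group with connected centre are uniform \cite[\S 10]{dl76}.

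\begin{proof}[Proof of Theorem \ref{thm-centre}]
Write $Z=Z(\tilde\pi)$. By (b), for each $f\in\cO(F)$ exactly one constituent $\pi_f$ of $\tilde\pi|_G$ has $\Wh_f(\pi_f)\neq0$, and it occurs once. By Clifford theory $\tilde\pi|_G$ is multiplicity free. Its constituents form a principal homogeneous space under the quotient of $\bD(E)$ dual to $Z$.

For $t\in\tilde H$ we have $\tilde\pi(t)\pi_f=\pi_{\Ad(t)f}$. By (a), the constituents satisfying condition (2) of the theorem therefore form one $\tilde H$-orbit. Its size is the number of distinct restrictions to $\bD(F)$ of elements of $Z$. Since $N$ is onto, $\mu$ is trivial on $\bD(F)$ if and only if $\mu\mu^\sigma=1$. So the orbit has $|Z^{1+\sigma}|$ elements, where
\[Z^{1+\sigma}=\{\mu\mu^\sigma\mid\mu\in Z\}.\]
As $\tilde H$ normalizes $H$, the constituents in this orbit have spaces of $H$-fixed vectors of the same dimension, say $k$. By Corollary \ref{cor-1}(1), the other constituents are not distinguished. Hence
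\[k\,|Z^{1+\sigma}|=\dim\tilde\pi^H.\]

Now decompose $\tilde\pi^H$ under $\bD(F)$ and use (c). We find that $\dim\tilde\pi^H$ is the number of characters $\mu$ as in condition (1) of the theorem. If there is none, then $k=0$. If there is one, then $Z$ is $\sigma$-stable, and these characters form a coset of the group $Z^\sigma$ of $\sigma$-fixed elements of $Z$. In that case
\[k=|Z^\sigma|/|Z^{1+\sigma}|=|\hat H^0(\langle\sigma\rangle,Z)|.\]

For $\SL(n)$ and $\SU(n)$, we have $\bD(E)=E^\times$. So $Z$ is cyclic, and $\sigma$ acts on it by the power $\epsilon q$, with $\epsilon=1$ and $\epsilon=-1$ respectively. Then
\[|Z^\sigma|=\gcd(z,\epsilon q-1),\qquad|Z^{1+\sigma}|=z/\gcd(z,\epsilon q+1),\]
which gives the stated formula. The group $\hat H^0$ is cyclic and killed by $2$, so its order is $1$ or $2$.
\end{proof}

\end{document}
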